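# Gradient-free optimization of highly smooth convex functions: beyond the kernel rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minimization of a convex $\beta$-Hölder function on $\mathbb R^d$ from values observed with Gaussian noise. Kernel gradient estimators reach accuracy $\varepsilon$ with $d^2\varepsilon^{-2-2/(\beta-1)}$ queries. For $\beta\ge3$ this has been the best known bound in high dimension since Bach and Perchet (2016), and it is the limit of what the bias and the variance of these estimators can give. We prove that it is not the minimax complexity for any $\beta>2$. For $\beta\ge 3$, a new algorithm needs $d^2\varepsilon^{-2-2/(\beta-2/3)}$ queries up to logarithmic factors. For functions with Lipschitz Hessian, the error after $T$ queries drops from $(d^2/T)^{1/3}$ to $(d^2/T)^{7/20}$. We also improve the bound of Akhavan, Chzhen, Pontil and Tsybakov for $\alpha$-strongly convex functions in the whole zone $\alpha\ll\varepsilon^{1-2/\beta}$, which is where its optimality was open. The algorithm is a branching Langevin process. It exploits the fact that the bias of a kernel estimator is the gradient of a uniformly small function. The gap to the known lower bound $d^2\varepsilon^{-2-2/\beta}$ is reduced but not closed.

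## 1 Introduction

Let $f:\mathbb R^d\to\mathbb R$ be a convex function with minimizer $x^\star$ and minimum $f^\star$. We observe noisy values of $f$ at sequentially chosen points and look for $\hat x$ with $\mathbf E f(\hat x)-f^\star\le\varepsilon$. The question is how many queries are needed when $f$ has Hölder smoothness $\beta>2$. In this introduction, the smoothness constants, the noise level and $\|x^\star\|$ are of order one.

The standard approach goes back to Polyak and Tsybakov (1990). One estimates the gradient by kernel-weighted differences at a radius $h$, with bias $h^{\beta-1}$ and variance $d^2/h^2$, and runs stochastic gradient descent. For $\alpha$-strongly convex functions, Akhavan et al. (2024) showed that it suffices to make

$$T\asymp d^2(\alpha\varepsilon)^{-\beta/(\beta-1)}\tag{1}$$

queries. They pointed out two gaps between upper and lower bounds. The first concerned the power of $d$. It was closed by Zhang et al. (2026) and Loginov et al. (2026), and (1) is now known to be optimal for $\alpha\gtrsim\varepsilon^{1-2/\beta}$.

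The second gap concerns smaller $\alpha$, including plain convexity. For convex functions the kernel method needs

$$T\asymp d^2\varepsilon^{-2-2/(\beta-1)}\tag{2}$$

queries (Bach and Perchet, 2016), whereas the best lower bound in high dimension is $d^2\varepsilon^{-2-2/\beta}$ (Loginov et al., 2026). There is a reason to expect (2) to be the truth. Hu et al. (2016) proved that its exponent cannot be improved by an algorithm that knows only the bias and the variance of its gradient estimator.

We show that (2), and (1) for small $\alpha$, can nevertheless be improved. The bias of a kernel estimator is not an arbitrary vector field. It is the gradient of a function of size $h^\beta$. Hence a Langevin chain driven by this estimator cannot raise the free energy of $f$ by more than about $h^\beta$. A chain that was brought to equilibrium with a small, expensive radius therefore stays near equilibrium when it is continued with a large, cheap one. The cheap chain may get trapped, so its time averages are unreliable. We obtain averages by branching instead.

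### 1.1 Summary of the upper bounds

Throughout the paper,

$$s=\max(2,\beta-1),\qquad p=\frac{2}{\beta-1}\Big(1-\frac1{2s+\beta}\Big).$$

Thus $p<2/(\beta-1)$ for all $\beta>2$, and $p=2/(\beta-2/3)$ for $\beta\ge3$. Logarithmic factors are omitted in this summary.

**Rate under smoothness and convexity.** In every dimension $d\ge2$, accuracy $\varepsilon$ is reached with $d^2\varepsilon^{-2-p}$ queries. For $\beta\ge3$, the error after $T\ge d^2$ queries is therefore at most of order $(d^2/T)^{(3\beta-2)/(6\beta+2)}$. The exponents of $1/\varepsilon$ compare as follows.

| $\beta$ | Previous upper bound | This paper | Lower bound |
|---|---|---|---|
| $3$ | $3$ | $20/7$ | $8/3$ |
| $4$ | $8/3$ | $13/5$ | $5/2$ |
| $\ge3$ | $2+\frac2{\beta-1}$ | $2+\frac2{\beta-2/3}$ | $2+\frac2\beta$ |

**Rate under smoothness and strong convexity.** Let $\varepsilon\le\alpha\le\varepsilon^{1-2/\beta}$ and $Q=(\varepsilon^{1-2/\beta}/\alpha)^{\beta/2}$. The bound (1) equals $d^2\varepsilon^{-2}Q^{2/(\beta-1)}$, and we replace it by $d^2\varepsilon^{-2}Q^{p}$. So the known range of optimality of (1) cannot be extended, except by logarithmic factors.

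### 1.2 Notation

The Euclidean norm is $\|\cdot\|$, and $\ell$ is the largest integer strictly smaller than $\beta$. We write $\mathrm{KL}$ for the Kullback–Leibler divergence, $W_2$ for the quadratic Wasserstein distance and $\mathrm{Ent}$ for the differential entropy. The letter $C$ denotes constants that depend only on $\beta$.

### 1.3 Structure of the paper

Section 2 describes the setting. Section 3 constructs the estimator and bounds its bias and variance. Section 4 states the upper bounds, and Section 5 compares them with the lower bounds. Most proofs are in the appendix.

## 2 Preliminaries

### 2.1 Classes of functions

As in Akhavan et al. (2024), $\mathcal F_\beta(L)$ is the set of $\ell$ times continuously differentiable functions such that

$$\|f^{(\ell)}(x)-f^{(\ell)}(y)\|\le L\|x-y\|^{\beta-\ell}\qquad\text{for all }x,y\in\mathbb R^d,$$

in the operator norm of $\ell$-linear forms.

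**Assumption A.** We have $d\ge2$ and $\beta>2$. The function $f\in\mathcal F_\beta(L)$ is convex, its gradient is $\bar L$-Lipschitz, and it attains its minimum over $\mathbb R^d$ at a point $x^\star$ of $\Theta=\{x:\|x\|\le D\}$.

**Assumption B.** A query at any $x\in\mathbb R^d$ returns $f(x)+\xi$, with a fresh independent noise $\xi\sim\mathcal N(0,\sigma^2)$.

The parameters $\beta,L,\bar L,D,\sigma$ are known. Assumption B is the model of the lower bounds quoted in Section 5. It is more restrictive than the noise model of Akhavan et al. (2024). We need it because the observation noise will serve as the thermal noise of a Langevin chain.

### 2.2 Related approaches versus our setting

Annealing and Langevin methods have been used to minimize approximately convex functions (Belloni et al., 2015; Mangoubi and Vishnoi, 2018). They require a perturbation that is small compared with $\varepsilon$ by a factor depending on $d$. Our perturbation is smaller than $\varepsilon$ by a dimension-free factor, and we never ask the perturbed chain to mix.

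Our scheme has several levels of accuracy, like multilevel Monte Carlo (Giles, 2008). However, it does not estimate differences between levels.

Several ingredients are borrowed. The smoothing in Section 3.2 is the local entropy of Chaudhari et al. (2017). Counting gradient noise as thermal noise is an idea from stochastic gradient Langevin dynamics (Welling and Teh, 2011; Vollmer et al., 2016). The discretization is analysed as in Vempala and Wibisono (2019), and the outer loop is the accelerated method of Lan (2012).

## 3 Algorithms

### 3.1 Gradient estimator based on $\ell_2$ randomization

Let $r_i=i/(\ell+1)$ for $i=1,\dots,\ell+1$. Let $w_i$ solve the Vandermonde system

$$\sum_i w_i=1,\qquad \sum_i w_ir_i^k=0,\quad k=1,\dots,\ell .$$

Put $A=\sum_i|w_i|\ge1$ and $\kappa=\sum_iw_i^2/(2r_i^2)$. With $U$ uniform on the unit ball, define

$$f_h(z)=\sum_iw_i\,\mathbf Ef(z+hr_iU).$$

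In general $f_h$ is not convex.

Draw a uniformly distributed orthonormal basis $\zeta_1,\dots,\zeta_d$, and let $y^\pm_{ki}$ be the noisy value of $f$ at $z\pm hr_i\zeta_k$. Form the vector

$$\sum_{k=1}^d\zeta_k\sum_iw_i\frac{y^+_{ki}-y^-_{ki}}{2hr_i},$$

and let $\hat g_{h,n}(z)$ be the average of $n$ independent copies. It costs $2(\ell+1)dn$ queries. This random-basis estimator is used by Loginov et al. (2026). The variance bound below follows the Poincaré inequality argument of Akhavan et al. (2024).

**Lemma 1.** Let $\delta=ALh^\beta$ and $b=ALh^{\beta-1}$. Then $\sup|f_h-f|\le\delta$, and $\nabla f_h$ is $A\bar L$-Lipschitz. Moreover,

$$\hat g_{h,n}(z)=g(z)+\frac{\sigma\sqrt\kappa}{h\sqrt n}\,\xi,$$

where $g(z)$ depends only on $z$ and the bases, $\xi\sim\mathcal N(0,I_d)$ is independent of the bases, and

$$\mathbf E\|g(z)-\nabla f(z)\|^2\le2b^2,\qquad \mathbf E\|g(z)-\nabla f_h(z)\|^2\le 2b^2/n .$$

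### 3.2 Parameters and Gibbs smoothing

Fix an accuracy $\varepsilon>0$ and a distance scale $R>0$. Increasing $L$ if necessary, we assume that $LR^\beta\ge\varepsilon$. Set

$$Q=LR^\beta/\varepsilon,\qquad \mathcal L=\log\big(e+Q+\bar L(R^2+D^2)/\varepsilon\big),\qquad h_0=R\,(AQ)^{-1/(\beta-1)} .$$

Let $J\ge0$ be the largest integer such that $m=2^J$ satisfies $m^{2+\beta/s}\le R/h_0$. Define

$$h_j=2^{j/s}h_0\quad(0\le j\le J),\qquad\lambda=\frac{m^2\varepsilon}{R^2},\qquad\omega=\frac{\varepsilon}{m^2},\qquad\tau=\frac{\varepsilon}{d\log(e+\bar L/\lambda)} .$$

Let $\delta_j$ and $b_j$ be the quantities of Lemma 1 for $h=h_j$. We have $b_0=\varepsilon/R$ and $b_j\le2^jb_0$. Also $\delta_J=\varepsilon m^{\beta/s}h_0/R\le\omega$ and $\delta_j\le\delta_{j+1}/2$. Therefore

$$b_j^2\le4^j\lambda\omega\le\lambda\varepsilon,\qquad\sum_{j=0}^J\delta_j\le2\omega,\qquad\tau d\le\varepsilon,\qquad \lambda\omega=\varepsilon^2/R^2.\tag{3}$$

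For a center $x$, put

$$V(z)=f(z)+\frac\lambda2\|z-x\|^2,\qquad \Delta(z)=V(z)-\min V.$$

Let $\pi$ be the probability measure with density proportional to $e^{-V/\tau}$, and let $\mu$ be its mean. The *free energy gap* of a distribution $\nu$ is $\mathcal G(\nu)=\tau\,\mathrm{KL}(\nu\|\pi)$. All these objects depend on $x$. We will minimize

$$\Phi(x)=-\tau\log\mathbf E\exp\big(-f(x+\sqrt{\tau/\lambda}\,\xi)/\tau\big),\qquad\xi\sim\mathcal N(0,I_d).$$

**Lemma 2.** The function $\Phi$ is convex, and its gradient $\nabla\Phi(x)=\lambda(x-\mu)$ is $\lambda$-Lipschitz. We have $\Phi\ge f^\star$ and $\Phi(x^\star)\le f^\star+\varepsilon/2$. For every $x$ and $\nu$,

$$\int f\,d\nu\le\Phi(x)+\mathcal G(\nu),\qquad W_2^2(\nu,\pi)\le\frac{2\mathcal G(\nu)}\lambda,\qquad\int\Delta\,d\nu\le2\mathcal G(\nu)+2\varepsilon .\tag{4}$$

### 3.3 Langevin runs

Let $H=A\bar L+\lambda$ and $\gamma=1/((J+1)m^2)$. For a number $\Gamma\ge4$, set

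$$N=\Big\lceil\frac{5H^2\Gamma^2}{\lambda^2\gamma}\Big\rceil,\qquad\eta=\frac{\Gamma}{\lambda N},\qquad n_j=\Big\lceil\frac{\eta\kappa\sigma^2}{2\tau h_j^2}+\frac\Gamma\gamma\Big\rceil .$$

We take $\Gamma=C\mathcal L$, with $C$ so large that

$$e^{-\Gamma/4}\big(6\bar LD^2+204\,\varepsilon+\varepsilon\log(eN)\big)\le\omega .\tag{5}$$

This is possible because $m\le AQ$ and $H/\lambda\le1+A\bar LR^2/\varepsilon$.

A *run of level $j$* started at $z_0$ returns $z_N$, where

$$z_{k+1}=z_k-\eta\big(\hat g_{h_j,n_j}(z_k)+\lambda(z_k-x)\big)+\Big(2\eta\tau-\frac{\eta^2\kappa\sigma^2}{h_j^2n_j}\Big)^{1/2}\xi_k ,$$

and the $\xi_k$ are independent standard Gaussian vectors drawn by the algorithm. By Lemma 1, the total Gaussian noise in each step has covariance exactly $2\eta\tau I_d$.

**Lemma 3.** Let $\nu'$ be the law of the output of a run of level $j$.

(i) *(Forgetting.)* If the run starts at a fixed point $z$, then
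$$\mathcal G(\nu')\le e^{-\Gamma/4}\big(3\Delta(z)+\varepsilon\log(eN)\big)+3\cdot4^j\omega .$$

(ii) *(Stability.)* If it starts at a random point with law $\nu$, then
$$\mathcal G(\nu')\le e^\gamma\big(\mathcal G(\nu)+2\delta_j+3\gamma\varepsilon\big).$$

Part (i) is governed by the bias $b_j$ of the gradient. Part (ii) is governed by the amplitude $\delta_j$ of $f_{h_j}-f$. At the last level, (i) guarantees a gap of order $\varepsilon$ only, while (ii) preserves a gap of order $\varepsilon/m^2$.

### 3.4 Bias and variance of the tree estimator

Given $x\in\Theta$, we build a binary tree of depth $J$. The root is the output of a run of level $0$ started at $x$. Each point at depth $j-1$ has two children, which are the outputs of two independent runs of level $j$ started at that point. With $\bar Z$ the average of the $m$ leaves, the *tree estimator* is

$$\hat G(x)=\lambda(x-\bar Z).$$

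**Lemma 4.** For every $x\in\Theta$, the law of the root has gap at most $4\omega$, and

$$\|\mathbf E\hat G(x)-\nabla\Phi(x)\|\le\frac{9\varepsilon}R,\qquad\mathbf E\|\hat G(x)-\nabla\Phi(x)\|^2\le\frac{400\,m\,\varepsilon^2}{R^2}.$$

Thus the estimator has the bias of the smallest radius $h_0$, although half of its runs use the largest radius $h_J$.

**Proof.** Let $Z^0,\dots,Z^J$ be the points on one branch. They form a Markov chain. By Lemma 3(ii) and (3), runs at any set of distinct positive levels turn a gap $\mathcal G$ into a gap of at most

$$e^{J\gamma}(\mathcal G+4\omega+3J\gamma\varepsilon)\le3(\mathcal G+7\omega).\tag{6}$$

*Bias.* We have $\Delta(x)\le f(x)-f^\star\le2\bar LD^2$. By Lemma 3(i) and (5), the gap of $Z^0$ is at most $4\omega$. By (6), the gap of every $Z^j$ is at most $33\omega$. Then (4) gives

$$\mathbf E\Delta(Z^j)\le68\varepsilon,\qquad\|\mathbf E\bar Z-\mu\|^2\le66\,\omega/\lambda.$$

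The bound on the bias follows, since $\lambda\omega=\varepsilon^2/R^2$.

*Variance.* Put $M_j=\mathbf E[Z^J\mid Z^j]$ and $M_{-1}=\mathbf EZ^J$. Reveal the tree one depth at a time. At depth $j$, the conditional expectation of $\bar Z$ changes by an average of $2^j$ conditionally independent centered vectors, each distributed as $M_j-M_{j-1}$. Hence

$$\mathbf E\|\bar Z-\mathbf E\bar Z\|^2=\sum_{j=0}^J2^{-j}\,\mathbf E\|M_j-M_{j-1}\|^2\le\sum_{j=0}^J2^{-j}\,\mathbf E\|M_j-\mu\|^2 .$$

Let $j<J$ and condition on $Z^j$. Apply Lemma 3(i) to the run of level $j+1$, and apply (6) to the later runs. By (5) and $\mathbf E\Delta(Z^j)\le68\varepsilon$, the expected gap of the conditional law of $Z^J$ is at most

$$3\,(\omega+3\cdot4^{j+1}\omega+7\omega)\le60\cdot4^j\omega .$$

By (4), it follows that $\mathbf E\|M_j-\mu\|^2\le120\cdot4^j\omega/\lambda$.

For $j=J$ we use $\operatorname{tr}\operatorname{Cov}(\pi)\le\tau d/\lambda$, which follows from the Brascamp–Lieb inequality. Since $\varepsilon=4^J\omega$,

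$$\mathbf E\|Z^J-\mu\|^2\le\frac{132\,\omega+2\varepsilon}\lambda\le\frac{134\cdot4^J\omega}{\lambda}.$$

Summing over $j$ bounds the variance of $\bar Z$ by $268\,m\omega/\lambda$. Adding the squared bias and multiplying by $\lambda^2$ completes the proof. ∎

## 4 Upper bounds

### 4.1 Smoothness and convexity

Let $y_0=v_0=x_0\in\Theta$, $a_k=k/(4\lambda)$ and $\theta_k=2/(k+1)$. For $k=1,\dots,m$, using a fresh tree each time, set

$$\begin{aligned}x_k&=(1-\theta_k)y_{k-1}+\theta_kv_{k-1},\\ v_k&=\mathrm{Proj}_\Theta\big(v_{k-1}-a_k\hat G(x_k)\big),\\ y_k&=(1-\theta_k)y_{k-1}+\theta_kv_k .\end{aligned}\tag{7}$$

The output $\hat x$ is the result of a run of level $0$ with center $y_m$, started at $y_m$.

**Theorem 5.** Let Assumptions A and B hold, let $\varepsilon,R>0$, and let $Q=\max(1,LR^\beta/\varepsilon)$. Then

$$\mathbf Ef(\hat x)-f^\star\le\varepsilon\Big(640+11\,\frac{\|x_0-x^\star\|^2}{R^2}\Big),$$

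and the number of queries is at most

$$C\mathcal L^5\Big[\frac{d^2\sigma^2}{\varepsilon^2}\,Q^{p}+d\,Q^{p/2}\Big(Q^{p/2}+\frac{\bar LR^2}\varepsilon\Big)^2\Big].\tag{8}$$

The first term in (8) is the statistical cost, and it depends on $\bar L$ only through the logarithm. The second term comes from the time discretization.

Take $x_0=0$ and $R=D$, and replace $\varepsilon$ by $\varepsilon/651$. Since $p<2$, we obtain the following result.

**Corollary 6.** Let Assumptions A and B hold with $L,\bar L,D,\sigma\le1$. For every $\varepsilon\in(0,1)$, an expected error of at most $\varepsilon$ is achieved with at most

$$C\,d^2\,\varepsilon^{-2-p}\log^5(e/\varepsilon)$$

queries.

### 4.2 Smoothness and strong convexity

**Corollary 7.** Let Assumptions A and B hold, and let $f$ be $\alpha$-strongly convex with $\alpha$ known. Put

$$Q=\max\big(1,L\varepsilon^{\beta/2-1}\alpha^{-\beta/2}\big),\qquad \mathcal L=\log\big(e+Q+\bar L/\alpha+\bar LD^2/\varepsilon\big).$$

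An expected error of at most $\varepsilon$ is achieved with at most

$$C\mathcal L^6\Big[\frac{d^2\sigma^2}{\varepsilon^2}\,Q^p+d\,Q^{p/2}\Big(Q^{p/2}+\frac{\bar L}\alpha\Big)^2\Big]$$

queries.

If $L=\bar L=D=\sigma=1$ and $\varepsilon\le\alpha\le\varepsilon^{1-2/\beta}$, then $Q\le1/\varepsilon$ and the first term dominates. This is the bound announced in Section 1.1.

## 5 Lower bounds and the remaining gap

We prove no new lower bound. Rajaraman and Han (2026) showed that Lipschitz convex functions require $\min(d^{5/2}\varepsilon^{-2},d^2\varepsilon^{-4})$ queries, up to a constant. For convex $\beta$-Hölder functions with constants of order one, Loginov et al. (2026) obtained the lower bound

$$\min\big(d^{5/2}\varepsilon^{-2},\ d^2\varepsilon^{-2-2/\beta}\big).$$

For $d\ge\varepsilon^{-4/\beta}$, the minimax complexity therefore lies between $d^2\varepsilon^{-2-2/\beta}$ and $d^2\varepsilon^{-2-p}$, up to logarithmic factors.

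Two other upper bounds should be compared with ours.

- Smoothing with a positive kernel gives $d^2\varepsilon^{-3}$. Corollary 6 is better when $p<1$, that is, for $\beta>(\sqrt{41}-1)/2\approx2.70$.
- Methods for general convex functions give $d^3\varepsilon^{-2}$ up to logarithmic factors and lower-order terms (Lattimore and György, 2023). Corollary 6 is better when $d\gg\varepsilon^{-p}$. By the result of Rajaraman and Han, any bound $d^c\varepsilon^{-2}$ for general convex functions has $c\ge5/2$. So Corollary 6 is better than every such bound when $d\gg\varepsilon^{-2p}$.

For $\beta\ge3$, our exponent results from two constraints on the largest radius $h$. Stability requires $\lambda h^\beta\lesssim\varepsilon^2$, and forgetting requires $h^{2\beta-2}\lesssim\lambda\varepsilon$. Together they give $h^{3\beta-2}\lesssim\varepsilon^3$. Matching the lower bound would require $h^\beta\asymp\varepsilon$. We do not know whether this is possible, nor whether Assumption B can be relaxed.

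# Appendix

## A Consequences of the smoothness assumption

**Proof of Lemma 1.** Let $P$ be the Taylor polynomial of $u\mapsto f(z+u)$ of degree $\ell$ at $0$. Since $f\in\mathcal F_\beta(L)$,

$$|f(z+u)-P(u)|\le L\|u\|^\beta,\qquad\|\nabla f(z+u)-\nabla P(u)\|\le L\|u\|^{\beta-1}.$$

The choice of the weights gives $\sum_iw_iP(r_iu)=f(z)$ and $\sum_iw_i\nabla P(r_iu)=\nabla f(z)$ for all $u$. The first identity yields $|f_h(z)-f(z)|\le\delta$. The Lipschitz bound on $\nabla f_h$ follows from the definition of $f_h$.

Given the bases, the contribution of the observation noise has law $\mathcal N(0,\kappa\sigma^2I_d/(h^2n))$. It is therefore independent of the bases.

For one basis, the noiseless part equals $\nabla f(z)+\sum_k\phi(\zeta_k)\zeta_k$, where

$$\phi(u)=\sum_iw_i\frac{f(z+hr_iu)-f(z-hr_iu)}{2hr_i}-\langle\nabla f(z),u\rangle .$$

For $\zeta$ uniform on the unit sphere, the divergence theorem gives $\nabla_z\mathbf Ef(z+\rho U)=(d/\rho)\,\mathbf E[f(z+\rho\zeta)\zeta]$. Hence the noiseless part has mean $\nabla f_h(z)$.

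The function $\phi$ is odd. For $\|u\|\le1$, the second identity above gives

$$\|\nabla\phi(u)\|=\Big\|\sum_iw_i\frac{\nabla f(z+hr_iu)+\nabla f(z-hr_iu)}2-\nabla f(z)\Big\|\le b .$$

By the Poincaré inequality on the sphere, $\mathbf E\phi(\zeta)^2\le b^2/(d-1)$. Orthonormality then gives

$$\mathbf E\Big\|\sum_k\phi(\zeta_k)\zeta_k\Big\|^2\le \frac{d\,b^2}{d-1}\le2b^2.$$

Averaging over $n$ independent bases yields both bounds. ∎

## B Gibbs smoothing and Langevin runs

The potential $V$ is $\lambda$-strongly convex. We use two classical consequences (Bakry et al., 2014): the logarithmic Sobolev inequality

$$2\lambda\,\mathcal G(\nu)\le\int\|\nabla V+\tau\nabla\log\nu\|^2\,d\nu ,\tag{9}$$

and Talagrand's inequality, which is the second inequality in (4).

**Proof of Lemma 2.** Up to an additive constant, $\Phi(x)=-\tau\log\int e^{-V(z)/\tau}dz$, and $V$ is jointly convex in $(x,z)$. By the theorem of Prékopa (1973) on marginals of log-concave functions, $\Phi$ is convex. Differentiation gives

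$$\nabla\Phi=\lambda(x-\mu),\qquad \nabla^2\Phi=\lambda I_d-(\lambda^2/\tau)\operatorname{Cov}(\pi)\preceq\lambda I_d.$$

The bound $\Phi\ge f^\star$ is immediate. From $f(x^\star+u)\le f^\star+\bar L\|u\|^2/2$ we get

$$\Phi(x^\star)\le f^\star+\frac{\tau d}2\log(1+\bar L/\lambda)\le f^\star+\frac\varepsilon2 .$$

The first inequality in (4) follows from the identity

$$\Phi(x)+\mathcal G(\nu)=\int f\,d\nu+\tau\,\mathrm{KL}\big(\nu\,\|\,\mathcal N(x,\tau I_d/\lambda)\big).$$

For the third, let $z^\star$ minimize $V$. Convexity gives $\Delta(z^\star+u/2)\le\Delta(z^\star+u)/2$. Hence $\int e^{-\Delta/(2\tau)}dz\le2^d\int e^{-\Delta/\tau}dz$, that is, $\int e^{\Delta/(2\tau)}d\pi\le2^d$. The variational formula for $\mathrm{KL}$ now gives

$$\int\Delta\,d\nu\le2\mathcal G(\nu)+2\tau d\log2\le 2\mathcal G(\nu)+2\varepsilon.$$

∎

**Proof of Lemma 3.** We drop the index $j$ from $h,b,\delta,n$, and put $V_h=V+f_h-f$. Both $\nabla V$ and $\nabla V_h$ are $H$-Lipschitz, and $\|\nabla V\|^2\le2H\Delta$. The choice of the parameters and (3) give

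$$\eta H\le\frac1{20},\qquad5\eta H^2\le\frac\lambda{4m^2},\qquad5\eta^2H^2\le\frac\gamma N,\qquad\frac{N\eta\, b^2}n\le\gamma\varepsilon .\tag{10}$$

Let $\mathcal G_k$ be the gap of the law of $z_k$.

*Step 1: one iteration.* Put $G=g(z_k)+\lambda(z_k-x)$. By Lemma 1, $z_{k+1}$ has the law of $Y_\eta$, where

$$Y_t=z_k-tG+\sqrt{2\tau}\,B_t$$

and $B$ is a Brownian motion independent of $(z_k,G)$. We have

$$\mathbf E\|G\|^2\le2\,\mathbf E\|\nabla V(z_k)\|^2+4b^2\le4H\big(\mathbf E\Delta(z_k)+\varepsilon\big).$$

Using (3), (4) and (10), we obtain for $t\le\eta$

$$\mathbf E\|Y_t-z_k\|^2\le\eta\big(\mathbf E\Delta(z_k)+3\varepsilon\big)\le5\eta(\mathcal G_k+\varepsilon).\tag{11}$$

For $W\in\{V,V_h\}$, define the free energy $\mathcal F_W(\nu)=\int W\,d\nu-\tau\,\mathrm{Ent}(\nu)$. The functionals $\mathcal F_V$ and $\mathcal G$ differ by a constant, and $|\mathcal F_{V_h}-\mathcal F_V|\le\delta$.

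The density $\nu_t$ of $Y_t$ satisfies

$$\partial_t\nu_t=\operatorname{div}\big(\nu_t\,\mathbf E[G\mid Y_t=\cdot\,]+\tau\nabla\nu_t\big).$$

Put $u_t=\nabla W+\tau\nabla\log\nu_t$. Integrating by parts as in Vempala and Wibisono (2019), we get

$$\begin{aligned}\frac d{dt}\mathcal F_W(\nu_t)&=-\mathbf E\|u_t(Y_t)\|^2+\mathbf E\langle u_t(Y_t),\nabla W(Y_t)-G\rangle\\&\le-\tfrac12\mathbf E\|u_t(Y_t)\|^2+H^2\,\mathbf E\|Y_t-z_k\|^2+\mathbf E\|\nabla W(z_k)-G\|^2 .\end{aligned}\tag{12}$$

This step does not use convexity of $W$.

When $\mathcal G_k<\infty$, the inequality can be integrated from $t=0$. Indeed, for fixed bases the map $z_k\mapsto G$ is continuously differentiable with a uniformly bounded Jacobian. Hence $\mathrm{Ent}(\nu_t)\ge\mathrm{Ent}(\nu_0)-O(t)$, and so $\limsup_{t\downarrow0}\mathcal F_W(\nu_t)\le\mathcal F_W(\nu_0)$.

*Step 2: stability.* We may assume that $\mathcal G_0<\infty$. Take $W=V_h$ in (12) and discard the negative term. By (10), (11) and Lemma 1, iteration $k$ increases $\mathcal F_{V_h}$ by at most

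$$\frac\gamma N(\mathcal G_k+\varepsilon)+\frac{2\eta b^2}n.$$

We sum these increments and pass from $\mathcal F_{V_h}$ to $\mathcal F_V$ at the two ends only. For $k\le N$ this gives

$$\mathcal G_k+\varepsilon\le\mathcal G_0+\varepsilon+2\delta+2\gamma\varepsilon+\frac\gamma N\sum_{i<k}(\mathcal G_i+\varepsilon).$$

By the discrete Gronwall inequality, $\mathcal G_N+\varepsilon\le e^\gamma(\mathcal G_0+\varepsilon+2\delta+2\gamma\varepsilon)$. Since $e^\gamma-1\le\gamma e^\gamma$, part (ii) follows.

*Step 3: the first iteration from a fixed point $z$.* Smoothness of $V$ and $\|\nabla V\|^2\le2H\Delta$ give

$$\Delta(z_1)\le2\Delta(z)+H\|z_1-z\|^2.$$

By the first inequality in (11), $\mathbf E\Delta(z_1)\le3\Delta(z)+\varepsilon$.

Given the bases, $z_1$ is Gaussian with covariance $2\eta\tau I_d$, so its entropy is at least $\frac d2\log(4\pi e\eta\tau)$. Strong convexity gives $\int e^{-\Delta/\tau}dz\le(2\pi\tau/\lambda)^{d/2}$. Since $1/(\eta\lambda)\le N$,

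$$\mathcal G_1\le\mathbf E\Delta(z_1)+\frac{\tau d}2\log\frac1{\eta\lambda}\le3\Delta(z)+\varepsilon\log(eN).\tag{13}$$

*Step 4: forgetting.* Take $W=V$ in (12). By (9), (10), (11) and Lemma 1, for $k\ge1$,

$$\frac d{dt}\mathcal G(\nu_t)\le-\lambda\mathcal G(\nu_t)+\frac\lambda4(\mathcal G_k+\omega)+2b^2 .$$

Put $a=1-e^{-\lambda\eta}\ge2\lambda\eta/3$. Integrating over $[0,\eta]$ and using $b^2\le4^j\lambda\omega$, we find

$$\mathcal G_{k+1}\le\Big(1-\frac{3a}4\Big)\mathcal G_k+\frac{9a}4\,4^j\omega .$$

Therefore

$$\mathcal G_N\le e^{-\lambda\eta(N-1)/2}\,\mathcal G_1+3\cdot4^j\omega\le e^{-\Gamma/4}\mathcal G_1+3\cdot4^j\omega .$$

Together with (13), this proves part (i). ∎

## C Upper bounds

**Proof of Theorem 5.**

*Accuracy.* Let $S_k=a_1+\dots+a_k=k(k+1)/(8\lambda)$. Then $\theta_k=a_k/S_k$ and $\lambda S_k\theta_k^2\le1/2$. All the points in (7) lie in $\Theta$, and $y_k-x_k=\theta_k(v_k-v_{k-1})$. Smoothness and convexity of $\Phi$ give

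$$S_k\Phi(y_k)\le S_{k-1}\Phi(y_{k-1})+a_k\Phi(x^\star)+a_k\langle\nabla\Phi(x_k),v_k-x^\star\rangle+\tfrac14\|v_k-v_{k-1}\|^2 .$$

By the projection inequality,

$$2a_k\langle\hat G(x_k),v_k-x^\star\rangle\le\|v_{k-1}-x^\star\|^2-\|v_k-x^\star\|^2-\|v_k-v_{k-1}\|^2 .$$

Put $e_k=\hat G(x_k)-\nabla\Phi(x_k)$. Young's inequality gives

$$-a_k\langle e_k,v_k-v_{k-1}\rangle\le a_k^2\|e_k\|^2+\tfrac14\|v_k-v_{k-1}\|^2.$$

Define

$$E_k=\mathbf E\Big[S_k(\Phi(y_k)-f^\star)+\tfrac12\|v_k-x^\star\|^2\Big].$$

Combining the three inequalities with Lemmas 2 and 4, we obtain

$$E_k\le E_{k-1}+\frac{a_k\varepsilon}2+\frac{400\,a_k^2m\varepsilon^2}{R^2}+\frac{9a_k\varepsilon}R\,\mathbf E\|v_{k-1}-x^\star\| .$$

We have $a_k\le R^2/(4m\varepsilon)$ and $\frac94Rr\le\frac12r^2+3R^2$ for all $r$. Also $E_{k-1}\ge\frac12\mathbf E\|v_{k-1}-x^\star\|^2$, because $\Phi\ge f^\star$. Hence

$$E_k\le(1+1/m)E_{k-1}+29R^2/m,$$

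and so

$$E_m\le e\Big(\tfrac12\|x_0-x^\star\|^2+29R^2\Big).$$

Since $S_m\ge R^2/(8\varepsilon)$, it follows that

$$\mathbf E\Phi(y_m)-f^\star\le\varepsilon\big(631+11\|x_0-x^\star\|^2/R^2\big).$$

By Lemma 4 and the first inequality in (4), the final run adds at most $4\omega\le4\varepsilon$.

*Number of queries.* A run of level $j$ makes $2(\ell+1)dNn_j$ queries. We have $N\eta=\Gamma/\lambda$, $1/\tau\le d\mathcal L/\varepsilon$ and $J+1\le C\mathcal L$. So this number is at most

$$C\mathcal L^2\,\frac{d^2\sigma^2R^2}{m^2\varepsilon^2h_j^2}+C\mathcal L^5\,d\,\Big(m^2+\frac{\bar LR^2}\varepsilon\Big)^2 .$$

A tree contains $2^j$ runs of level $j$, and fewer than $2m$ runs in all. Since $s\ge2$,

$$\sum_{j=0}^J\frac{2^j}{h_j^2}\le\frac{(J+1)\,m^{1-2/s}}{h_0^2}.$$

There are $m$ trees and one final run. The total is therefore at most

$$C\mathcal L^3\,\frac{d^2\sigma^2}{\varepsilon^2}\Big(\frac R{h_0}\Big)^2m^{-2/s}+C\mathcal L^5\,d\,m^2\Big(m^2+\frac{\bar LR^2}\varepsilon\Big)^2 .$$

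By definition, $R/h_0=(AQ)^{1/(\beta-1)}$, and $m$ lies between $\frac12(R/h_0)^{s/(2s+\beta)}$ and $(R/h_0)^{s/(2s+\beta)}$. Hence $(R/h_0)^2m^{-2/s}\le CQ^p$ and $m^2\le CQ^{p/2}$. This proves (8). ∎

**Proof of Corollary 7.** Apply Theorem 5 repeatedly with $R^2=44\varepsilon/\alpha$. The first stage starts at $0$. Each later stage starts at the projection of the previous output onto $\Theta$.

Let $\rho_i$ be the expected error after stage $i$, so that $\rho_0\le\bar LD^2/2$. By strong convexity, the expected squared distance from the starting point of stage $i+1$ to $x^\star$ is at most $2\rho_i/\alpha$. Theorem 5, applied conditionally on the past, gives

$$\rho_{i+1}\le640\,\varepsilon+\rho_i/2.$$

After $\lceil\log_2(2+\bar LD^2/\varepsilon)\rceil$ stages, the expected error is at most $1281\,\varepsilon$. It remains to replace $\varepsilon$ by $\varepsilon/1281$ and to sum (8) over the stages. ∎
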